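\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Examples}[section]
\newtheorem{assumption}{Assumption}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Anomalous diffusion on hyperbolic attractors]{Heat kernel estimates and anomalous diffusion on hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behaviour of the symmetric leafwise diffusion on a hyperbolic attractor with its SRB measure, and find that it is typically anomalous. For attractors with one-dimensional unstable leaves, and for open sets of Anosov diffeomorphisms with leaves of any dimension, we prove two-sided sub-Gaussian heat kernel estimates and express the walk dimension through topological pressure. In the second case the weakest unstable direction is slowed down while all others remain diffusive. For an arbitrary Anosov diffeomorphism of a torus, Gaussian estimates hold if and only if the SRB measure has maximal entropy.
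\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

We investigate the self-adjoint Laplacians and symmetric diffusions that Alikhanloo and Hinz constructed on hyperbolic attractors, \cite{AH,AH2}. We estimate their heat kernels on the unstable leaves and show that the speed of the diffusion is governed by the thermodynamic formalism of the underlying map.

The construction in \cite{AH} extends the leafwise analysis for geodesic flows in \cite{Yue} to dissipative systems. It gives existence results, and a scaling law when the expansion is conformal and constant. It leaves open how fast the process moves, what its heat kernel looks like, and what these objects reveal about the dynamics. Locally the operator is uniformly elliptic. But the density of the SRB measure along a global leaf fluctuates by a factor of order one on each of infinitely many scales, and it is these fluctuations that decide the matter.

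Let $J$ be the unstable Jacobian of the diffeomorphism $f$, let $P$ denote pressure and let $h$ be the topological entropy. The number
\begin{equation}\label{E:Delta}
\Delta(f):=P(\log J)-2h
\end{equation}
is nonnegative, and it vanishes exactly when the SRB measure has maximal entropy. We prove two-sided heat kernel estimates of the type known from fractals, \cite{BP}, with walk dimension
\begin{equation}\label{E:beta}
\beta=2+\frac{\Delta(f)}{\log\lambda}.
\end{equation}
For one-dimensional leaves this holds on every transitive uniformly hyperbolic attractor, with $\lambda=e^h$. For leaves of dimension $k\geq2$ it holds for all smooth perturbations of an irreducible toral automorphism with a simple weakest unstable eigenvalue, of modulus $\lambda$. There the process covers a distance $t^{1/\beta}$ in the weakest direction and a distance $t^{1/2}$ in the other $k-1$ directions, although the SRB density fluctuates in all of them. Without any perturbative hypothesis, we show that the heat kernel of an Anosov diffeomorphism of a torus is Gaussian if and only if $\Delta(f)=0$.

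The closest earlier results concern diffusion in multiscale potentials on $\R^k$. For self-similar sums of periodic potentials on the line, Owhadi \cite{Ow} expressed the exit time exponent by a sum of two pressures. Our one-dimensional formula is the counterpart of his for attractors. In higher dimensions Ben Arous and Owhadi \cite{BO} showed that this sum bounds the decay of the effective diffusivity, proved subdiffusivity of averaged exit times for large scale ratios, and computed the decay rate in the plane under symmetry assumptions. Their pointwise estimates for $k\geq 2$ are conditional. For random log-correlated potentials see \cite{BDG} and the recent work of Armstrong, Bou-Rabee and Kuusi \cite{ABK}, who construct a scaling limit at weak disorder in all dimensions and find the exponent in dimension two. These models scale isotropically, and ours in general do not. Apart from products, cf. \cite{Str}, we know of no earlier medium of this kind in dimension three or more for which the exponent has been computed.

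Two ideas enter the proof for $k\geq2$. The first is to solve a renormalization equation in a weighted Wiener algebra. The solution shows that the integral of the SRB density over a long segment in the weak direction is nearly independent of the transversal position of the segment. This is where irreducibility is used. The second is to convert this regularity into two coordinate functions which play the roles of speed measure and scale function, and which reduce the relevant functional inequalities to one dimension. We obtain (\ref{E:beta}) for $k\geq 2$ only near linear maps, and we do not construct scaling limits.

In Section \ref{S:abstract} we work with general weights on $\R^k$ and derive heat kernel estimates from conditions on line integrals, Theorem \ref{T:abstract}. Displacement, heat trace and Liouville property follow in Corollary \ref{C:abstract}. In Section \ref{S:attractors} we identify the semigroups of \cite{AH} with leafwise heat semigroups, Proposition \ref{P:leafwise}, and treat one-dimensional leaves, Theorem \ref{T:one}. Section \ref{S:perturb} contains the main result for leaves of higher dimension, Theorem \ref{T:main}. The characterization of the Gaussian case is Theorem \ref{T:rigid} in Section \ref{S:rigid}. Appendix \ref{S:criterion} states the known heat kernel criterion that we use, and Appendix \ref{S:Wiener} supplies a version of structural stability in a Wiener algebra.

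Throughout, $c$ and $C$ are positive constants that may change from line to line, and $a\asymp b$ means $ca\leq b\leq Ca$.

\section{Heat kernels for weights with a distinguished direction}\label{S:abstract}

We write points of $\R^k$ as $z=(s,y)\in\R\times\R^{k-1}$; for $k=1$ the variable $y$ is absent. Let $w$ be a positive continuous function, $\nu$ a measure with Lebesgue density $\asymp w$, and $\mathbf a$ a measurable, bounded and uniformly elliptic field of symmetric matrices. The closure of
\[D(u)=\int\langle\mathbf a\nabla u,\nabla u\rangle\,d\nu,\quad u\in C^1_c(\R^k),\]
is a strongly local regular Dirichlet form on $L^2(\R^k,\nu)$. For $v\in\{w,1/w\}$ and an interval $I$ we put $v_y(I):=\int_Iv(s,y)\,ds$.

\begin{assumption}\label{A:1}
We have $w(z)\asymp w(z')$ for $|z-z'|\leq1$, and there is $\beta\geq2$ such that
\[w_y(I)\,(1/w)_y(I)\asymp|I|^\beta\quad\text{for all $y$ and all $I$ with $|I|\geq1$.}\]
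\end{assumption}

\begin{assumption}\label{A:2}
If $k\geq2$, there are $1\leq\gamma'<\gamma$ such that the following hold for $v\in\{w,1/w\}$ and $|I|\geq1$.
\begin{enumerate}
\item[(i)] $v_y(I)\leq C|I|^{\gamma'}v(s,y)$ for $s\in I$.
\item[(ii)] There are numbers $\kappa_y(I)\asymp v_y(I)$, additive in $I$ and continuous in $y$, with
\[\Big|\log\frac{\kappa_y(I)}{\kappa_{y'}(I)}\Big|\leq\frac{C}{\log^2(2+|I|)}\quad\text{whenever }|y-y'|\leq|I|^\gamma.\]
\end{enumerate}
\end{assumption}

Note that (i) forces $\beta\leq2\gamma'$. Let $\Psi(r):=\max\{r^2,r^\beta\}$. Since $a\mapsto\Psi^{-1}(a^2)$ is concave,
\[d(z,z'):=\max\{|s-s'|,\Psi^{-1}(|y-y'|^2)\}\]
is a metric. Its balls are the boxes $Q(z,r)=\{|s'-s|<r,\ |y'-y|<\Psi(r)^{1/2}\}$. We set
\[V(z,t):=\nu\big(Q(z,\Psi^{-1}(t))\big),\qquad \Phi_t(s,y):=\frac{s^2+|y|^2}{t}+\Big(\frac{|s|^\beta}{t}\Big)^{\frac1{\beta-1}}.\]

\begin{theorem}\label{T:abstract}
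Under Assumptions \ref{A:1} and \ref{A:2} the measure $\nu$ is doubling for $d$, the parabolic Harnack inequality with scale function $\Psi$ holds, and $D$ has a continuous heat kernel with
\begin{equation}\label{E:HK}
\frac{c}{V(z,t)}\,e^{-C\Phi_t(z'-z)}\leq p_t(z,z')\leq\frac{C}{V(z,t)}\,e^{-c\Phi_t(z'-z)}
\end{equation}
for all $t>0$ and $z,z'\in\R^k$. The constants depend only on $k$ and the constants in the hypotheses.
\end{theorem}

\begin{corollary}\label{C:abstract}
In this situation let $(s_t,y_t)$ be the associated diffusion, started at $z=(s,y)$, and let $t\geq1$.
\begin{enumerate}
\item[(i)] $\E_z|s_t-s|^2\asymp t^{2/\beta}$, and $\E_z\langle\xi,y_t-y\rangle^2\asymp t$ for every unit vector $\xi\in\R^{k-1}$.
\item[(ii)] For $r\geq t^{1/\beta}$ the heat trace per unit of Lebesgue measure satisfies
\[\frac1{|Q(z,r)|}\int_{Q(z,r)}p_t(z',z')\,\nu(dz')\asymp t^{-d_s/2},\qquad d_s=k-1+\frac2\beta.\]
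\item[(iii)] Every positive harmonic function on $\R^k$ is constant.
\end{enumerate}
\end{corollary}

The proof rests on two coordinate functions. For $k=1$ they are the speed measure and the scale function, normalized on a grid. The point for $k\geq2$ is that their level sets can be made uniformly Lipschitz.

\begin{lemma}\label{L:coord}
For every $r>0$ there are $L\in(r/20,r/10]$ and locally Lipschitz functions $F_+,F_-$ on $\R^k$, strictly increasing in $s$ and equal to $s$ for $s\in L\Z$, such that almost everywhere
\begin{equation}\label{E:coord}
|\nabla F_\pm|\leq C\,\partial_sF_\pm,\qquad \partial_sF_+\,\partial_sF_-\asymp r^2/\Psi(r).
\end{equation}
Moreover, for each $z$ there is $c_z>0$ with $w\asymp c_z\,\partial_sF_+$ on $Q(z,3r)$.
\end{lemma}

\begin{proof}
Choose $L=2^n$ with $n\in\Z$. If $n\leq0$, take $F_\pm=s$. Suppose $n\geq1$. If $|I|\geq1$ and $3I$ is the concentric interval of triple length, Assumption \ref{A:1} gives
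\[w_y(3I)\leq C|I|^\beta/(1/w)_y(I)\leq Cw_y(I),\]
and likewise for $1/w$. Thus adjacent intervals of equal length at least one have comparable mass.

Fix $v\in\{w,1/w\}$; if $k=1$ put $\kappa(I)=v(I)$. For a dyadic interval $I$ of length $2^j$, $j\geq1$, with left half $I^-$, let $\pi_I(y)=\kappa_y(I^-)/\kappa_y(I)$. This function takes values in $[c,1-c]$ and oscillates by at most $Cj^{-2}$ on balls of radius $2^{j\gamma}$. Mollifying in $y$ on that scale, we obtain $\tilde\pi_I$ with
\[c\leq\tilde\pi_I\leq1-c,\qquad|\tilde\pi_I-\pi_I|\leq Cj^{-2},\qquad|\nabla\tilde\pi_I|\leq C2^{-j\gamma}.\]
For $k=1$ we simply take $\tilde\pi_I=\pi_I$.

For fixed $y$ define a measure $m_y$ on $\R$ as follows. Each dyadic interval of length $L$ receives mass $L$. Each dyadic interval $I$ with $2\leq|I|\leq L$ passes the fraction $\tilde\pi_I(y)$ of its mass to its left half and the rest to its right half. On unit intervals the mass is spread uniformly. Let $F(\cdot,y)$ be the distribution function of $m_y$ vanishing at $0$. Then $F=s$ on $L\Z$. Let $I_0\subset\dots\subset I_n$ be the dyadic intervals of lengths $1,\dots,L$ containing $s$. Since $\sum j^{-2}<\infty$,
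\begin{equation}\label{E:cascade}
m_y(I_j)\asymp L\,\frac{v_y(I_j)}{v_y(I_n)},\qquad\partial_sF(s,y)\asymp L\,\frac{v(s,y)}{v_y(I_n)}.
\end{equation}
The value $F(s,y)$ depends on $y$ only through the numbers $\tilde\pi_{I_1}(y),\dots,\tilde\pi_{I_n}(y)$. It is affine in each of them, and its slope in $\tilde\pi_{I_j}$ is at most $m_y(I_j)$ in modulus. So Assumption \ref{A:2} (i) and (\ref{E:cascade}) yield
\[|\nabla_yF|\leq C\sum_{j=1}^nm_y(I_j)\,2^{-j\gamma}\leq C\,\partial_sF\sum_{j\geq1}2^{j(\gamma'-\gamma)}\leq C\,\partial_sF.\]

Let $F_+$ and $F_-$ be the functions obtained from $w$ and $1/w$. The product estimate in (\ref{E:coord}) follows from (\ref{E:cascade}) and Assumption \ref{A:1}. On $Q(z,3r)$ the variable $y$ changes by at most $CL^{\beta/2}\leq CL^\gamma$. By doubling and Assumption \ref{A:2} (ii), the number $w_y(I_n)/L$ is therefore comparable to a single constant $c_z$ on this box.
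\end{proof}

\begin{lemma}\label{L:ineq}
The measure $\nu$ is doubling for $d$, and the inequalities (\ref{E:PI}) and (\ref{E:CS}) of Appendix \ref{S:criterion} hold.
\end{lemma}

\begin{proof}
Fix $z=(s_0,y_0)$ and $r>0$, and take $F_\pm$ from Lemma \ref{L:coord}. Note that $|F_\pm-s|\leq r/10$. Integrating $w\asymp c_z\partial_sF_+$ shows that $\nu(Q(z,r))$ and $\nu(Q(z,2r))$ are both comparable to $c_zr\Psi(r)^{(k-1)/2}$. This is doubling. For the two inequalities it suffices to consider $u\in C^1_c(\R^k)$.

For (\ref{E:PI}) we use the locally bi-Lipschitz coordinates $(\sigma,y)=(F_+(s,y),y)$. The set
\[Q'=\{|\sigma-s_0|<2r,\ |y-y_0|<\Psi(r)^{1/2}\}\]
lies between $Q(z,r)$ and $Q(z,3r)$, and $d\nu\asymp c_z\,d\sigma\,dy$ on it. Write $\tilde u(\sigma,y)=u(s,y)$. By (\ref{E:coord}),
\[|\nabla_y\tilde u|=\Big|\nabla_yu-\partial_su\,\frac{\nabla_yF_+}{\partial_sF_+}\Big|\leq C|\nabla u|.\]
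On each line $\{y=\mathrm{const}\}$ of $Q'$, the Cauchy--Schwarz inequality and (\ref{E:coord}) give
\[(\operatorname{osc}u)^2\leq\int\frac{ds}{\partial_sF_+}\int|\partial_su|^2\partial_sF_+\,ds\leq C\,\frac{\Psi(r)}{r}\int|\partial_su|^2\,d\sigma.\]
For a product measure, the variance of a function is at most the sum of the mean variances in the two variables. We bound the variance in $\sigma$ by the last display and the variance in $y$ by the Euclidean Poincar\'e inequality. This proves (\ref{E:PI}).

For (\ref{E:CS}) let $R>0$ and $U=Q(z,R+r)\setminus Q(z,R)$. Let $\chi(\sigma)$ equal $1$ for $|\sigma-s_0|\leq R+0.5r$, vanish for $|\sigma-s_0|\geq R+0.8r$, and be linear in between. Since $\Psi(R+r)^{1/2}\geq\Psi(R)^{1/2}+\Psi(r)^{1/2}$, there is a cutoff function $\psi(y)$ for the corresponding balls of $\R^{k-1}$ with $|\nabla\psi|^2\leq C/\Psi(r)$. Then $\varphi=\chi(F_-)\psi$ is a cutoff function for the two boxes, and
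\begin{equation}\label{E:gradphi}
|\nabla\varphi|^2\leq C\Psi(r)^{-1}\mathbf 1_U+C\psi^2\chi'(F_-)^2(\partial_sF_-)^2.
\end{equation}
Fix $y$ with $\psi(y)\neq0$ and consider the right hand transition region of $\chi(F_-)$; the left one is treated in the same way. Put $\tau=(s_0+R+0.8r-F_-)/(0.3r)$. The segment $I=\{0\leq\tau\leq2\}$ lies in $U$, and $\chi(F_-)=\min\{\tau,1\}$ on it. By Lemma \ref{L:coord} there is $c_I>0$ with $w\asymp c_I\partial_sF_+$ on $I$, so that
\begin{equation}\label{E:tau}
(\partial_s\tau)^2w\,ds\asymp\frac{c_Ir}{\Psi(r)}\,|d\tau|.
\end{equation}
The segment $I'=\{1\leq\tau\leq2\}$ contains an interval of the grid $L\Z$, whence $w_y(I')\asymp c_Ir$. Regard $u$ as a function of $\tau$. Integration by parts and Cauchy--Schwarz give
\[\int_0^1u^2d\tau\leq2u(1)^2+4\int_0^1\tau^2u_\tau^2\,d\tau,\qquad u(1)^2\leq\frac{2}{w_y(I')}\int_{I'}u^2w\,ds+2\int_1^2u_\tau^2\,d\tau.\]
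Multiplying by $c_Ir/\Psi(r)$ and using (\ref{E:tau}), we find
\[\int_Iu^2\chi'(F_-)^2(\partial_sF_-)^2w\,ds\leq C\int_I\chi(F_-)^2|\partial_su|^2w\,ds+\frac C{\Psi(r)}\int_Iu^2w\,ds.\]
We multiply by $\psi^2$, integrate in $y$ and insert the result into (\ref{E:gradphi}). This gives (\ref{E:CS}).
\end{proof}

We now prove Theorem \ref{T:abstract} and its corollary.

\begin{proof}
By Lemma \ref{L:ineq}, Theorem \ref{T:criterion} applies. The upper bound (\ref{E:UE}) contains the part of (\ref{E:HK}) that involves $s$. For the part in $y$, let $E$ and $E'$ be the boxes of radius $\delta\Psi^{-1}(t)$ about $z$ and $z'$. Their distance in $y$ is at least $|y-y'|-2\sqrt t$. Two applications of (\ref{E:PHI}), followed by the Davies--Gaffney inequality for the Euclidean distance, \cite{Sturm2}, give
\[p_t(z,z')\leq\frac{C}{\nu(E)\nu(E')}\int_E\int_{E'}p_{K^2t}\,d\nu\,d\nu\leq\frac{C\,e^{-c|y-y'|^2/t}}{\sqrt{V(z,t)V(z',t)}}.\]
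Take the geometric mean of this bound and (\ref{E:UE}). By doubling, $V(z,t)/V(z',t)$ is at most polynomial in $1+d(z,z')/\Psi^{-1}(t)$, and this factor is absorbed by the exponential in (\ref{E:UE}). The upper bound in (\ref{E:HK}) follows.

For the lower bound divide the segment from $z$ to $z'$ into $N$ equal parts with endpoints $z_i$. Then
\[\Psi(d(z_i,z_{i+1}))=\max\Big\{\frac{|s-s'|^2}{N^2},\frac{|s-s'|^\beta}{N^\beta},\frac{|y-y'|^2}{N^2}\Big\}.\]
So for a suitable $N\asymp1+\Phi_t(z'-z)$ we have $d(z_i,z_{i+1})\leq\rho:=\frac\delta3\Psi^{-1}(t/N)$. Restrict the Chapman--Kolmogorov integral to the boxes $Q(z_i,\rho)$. By (\ref{E:NLE}) and doubling, $p_t(z,z')\geq c^N/V(z,t/N)\geq c^N/V(z,t)$.

The upper bounds in Corollary \ref{C:abstract} (i) follow by summing (\ref{E:HK}) over dyadic annuli. The lower bounds hold because the box of radius $t^{1/\beta}$ about $z+(3t^{1/\beta},3t^{1/2}\xi)$ has probability at least $c$. For (ii), the integral of $p_t(z',z')$ over any box of radius $t^{1/\beta}$ is $\asymp1$, and it remains to count such boxes. Statement (iii) follows from the Harnack inequality.
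\end{proof}

\section{Hyperbolic attractors}\label{S:attractors}

Let $\Lambda$ be a topologically transitive uniformly hyperbolic attractor of a $C^{1+\alpha}$ diffeomorphism $f$ of a compact Riemannian manifold. Let $\mu$ be its SRB measure and $k\geq 1$ the dimension of the unstable leaves. We write $J$ for the unstable Jacobian, $J_n=\prod_{j<n}J\circ f^j$, and $B_n(x,\varepsilon)$ for Bowen balls in $\Lambda$.

We recall some facts from \cite{Bowen} and \cite[Chapter 20]{KH}. Each H\"older function $\phi$ on $\Lambda$ has a unique equilibrium state $\mu_\phi$. It has full support, and for each small $\varepsilon$ it has the Gibbs property
\begin{equation}\label{E:Gibbs}
\mu_\phi(B_n(x,\varepsilon))\asymp\exp\Big(\sum_{j<n}\phi(f^jx)-nP(\phi)\Big).
\end{equation}
Two such states coincide if and only if the potentials differ by a constant and a H\"older coboundary. We have $\mu=\mu_{-\log J}$ and $P(-\log J)=0$. By \cite{PS}, the conditional measures of $\mu$ on local pieces of the leaf $W=W^u(x)$ are proportional to
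\begin{equation}\label{E:rho}
\mu_x:=\varrho(x,\cdot)\,m_W,\qquad\varrho(x,x')=\prod_{j\geq1}\frac{J(f^{-j}x)}{J(f^{-j}x')},
\end{equation}
where $m_W$ is the leaf volume. The function $\log\varrho(x,\cdot)$ is uniformly H\"older on $W$. A leaf ball of radius $R\geq2$ lies in the image of a local leaf under $f^n$ with $n\leq C\log R$, so $\mu_x$ has polynomial volume growth.

\begin{lemma}\label{L:Delta}
The number $\Delta(f)$ in (\ref{E:Delta}) is nonnegative. It vanishes if and only if $\mu$ is the measure of maximal entropy $\mu_0$.
\end{lemma}

\begin{proof}
Add the two inequalities $P(\pm\log J)\geq h\pm\int\log J\,d\mu_0$. Equality forces $\mu_0$ to be the equilibrium state of $-\log J$. Conversely, if $\mu=\mu_0$, then $\log J$ is cohomologous to $h$, and $P(\log J)=2h$.
\end{proof}

In \cite[Sections 2 and 3]{AH} the form $\mathcal E(\varphi)=\int_\Lambda\|\nabla\varphi\|^2d\mu$, with $\nabla$ the leafwise gradient, is shown to be closable on two domains. Both consist of leafwise $C^1$ functions of finite energy in $L^2(\Lambda,\mu)$, which are required to be continuous in one case and Borel in the other. Let $\mathcal L$ be the generator and $(P_t)_{t>0}$ the semigroup of either closure.

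On a single leaf $W=W^u(x)$, the closure of $\int_W\|\nabla u\|^2d\mu_x$ from $C^1_c(W)$ has a generator $L_W$ and a semigroup $(P^W_t)_{t>0}$, which do not depend on the base point. By local ellipticity there is a continuous heat kernel $p_t$ with respect to $\mu_x$. The next statement shows that this is the heat kernel of $\mathcal L$.

\begin{proposition}\label{P:leafwise}
For bounded Borel $\varphi$ and $t>0$ we have
\[P_t\varphi(x)=\int_{W^u(x)}p_t(x,x')\varphi(x')\,\mu_x(dx')\quad\text{for $\mu$-a.e. $x$.}\]
In particular the two closures coincide. The leafwise semigroups are conservative.
\end{proposition}

\begin{proof}
A $\mu$-null set $N$ meets $\mu$-a.e. local leaf in a set of zero leaf volume. Applying this to all the sets $f^{-n}N$, we see that the same is true for $\mu$-a.e. global leaf.

Let $a>0$ and $u=(a-\mathcal L)^{-1}\varphi$, a bounded function. Cover $\Lambda$ by finitely many lamination charts $B\times T$, with $B$ a ball in $\R^k$. Since $u$ is a limit of leafwise $C^1$ functions in the form norm, it belongs to $H^1$ on almost every plaque. Test the resolvent equation with products $b_1b_2$, where $b_2\in C_c(T)$ and $b_1$ runs through a countable dense subset of $C^1_c(B)$. These products lie in both domains. By (\ref{E:rho}), $u$ is a weak solution of $(a-L_W)u=\varphi$ on almost every plaque. By the first paragraph it is one on almost every leaf.

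Bounded weak solutions on a leaf are unique. Indeed, the difference $v$ of two of them satisfies
\[a\int v^2\chi^2d\mu_x\leq\int v^2\|\nabla\chi\|^2d\mu_x\]
for compactly supported Lipschitz $\chi$. By polynomial growth this extends to $\chi=e^{-\varepsilon d_W(x,\cdot)}$, and $\varepsilon^2<a$ gives $v=0$. This proves conservativeness, and it shows that $u=(a-L_W)^{-1}\varphi$ on almost every leaf.

Iterate this identity with $a=n/t$ and let $n\to\infty$. We find that a Borel version of $P_t\varphi$ agrees almost everywhere on almost every leaf with the continuous function $P^W_t\varphi$. The latter is recovered from it by averaging over small leaf balls. So it is measurable on $\Lambda$ and is itself a version of $P_t\varphi$.
\end{proof}

\begin{theorem}\label{T:one}
Suppose that $k=1$ and parametrize the leaves by arc length. Then on every leaf the conclusions of Theorem \ref{T:abstract} and Corollary \ref{C:abstract} hold for $L_W$, with constants independent of the leaf and with
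\[\beta=\frac{P(\log J)}{h}.\]
We have $\beta>2$ unless $\mu$ is the measure of maximal entropy.
\end{theorem}

\begin{proof}
Fix a small $\varepsilon$. We first claim that for unstable arcs $I_0$ with $c\varepsilon\leq|I_0|\leq\varepsilon$ and for $q\in\{0,1\}$,
\begin{equation}\label{E:partition}
\int_{I_0}J_n^{1+q}\,dm_W\asymp e^{nP(q\log J)}.
\end{equation}
Let $E$ be a maximal $(n,\varepsilon)$-separated subset of $I_0$. By bounded distortion, for $x\in E$ the sets $I_0\cap B_n(x,\varepsilon)$ and $I_0\cap B_n(x,\varepsilon/2)$ have length $\asymp1/J_n(x)$, and $J_n\asymp J_n(x)$ on them. Hence the integral is comparable to $\sum_{x\in E}J_n(x)^q$. The balls $B_n(x,\varepsilon/2)$ are disjoint. The balls $B_n(x,2\varepsilon)$ cover the local stable sets of size $\varepsilon$ through $I_0$, and by local product structure these fill a ball of $\Lambda$ of radius $c$. Now (\ref{E:Gibbs}) for $\phi=q\log J$ gives (\ref{E:partition}).

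Let $w=\varrho(x,\cdot)$ and let $I\subset W^u(x)$ be an arc with $|I|\geq1$. Take the least $n$ for which $I_0=f^{-n}I$ has length at most $\varepsilon$. By (\ref{E:rho}) there is $c_I>0$ with $w\circ f^n\asymp c_I/J_n$ on $I_0$. Changing variables and using (\ref{E:partition}), we obtain
\[|I|\asymp e^{nh},\qquad\int_Iw\asymp c_I,\qquad\int_I\frac1w\asymp\frac1{c_I}\,e^{nP(\log J)}.\]
This is Assumption \ref{A:1}, and Assumption \ref{A:2} is void. The last statement is Lemma \ref{L:Delta}.
\end{proof}

\begin{examples}
Theorem \ref{T:one} covers Anosov diffeomorphisms of $\T^2$, Plykin attractors and Smale--Williams solenoids. For a solenoid over an expanding circle map $g$ of degree two it gives $\beta=P_g(\log g')/\log2$. This exceeds $2$ as soon as $g'\neq2$ at the fixed point. The case of constant expansion, for which a scaling law was found in \cite[Section 5]{AH}, has $\beta=2$.
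\end{examples}

\section{Perturbations of toral automorphisms}\label{S:perturb}

Let $A\in GL(d,\Z)$ be hyperbolic, with splitting $\R^d=E^u\oplus E^s$, projections $\pi^u,\pi^s$ and $k=\dim E^u\geq2$. We assume that the characteristic polynomial of $A$ is irreducible over $\mathbb Q$ and that exactly one unstable eigenvalue $\lambda_1$ has minimal modulus $\lambda$. Then $\lambda_1$ is real. Let $e$ be a unit eigenvector for it and let $E'$ be the invariant complement of $\R e$ in $E^u$. We write points of $E^u$ as $z=se+y$ with $y\in E'$.

If $f$ is $C^1$-close to $A$, then each lifted unstable leaf of $f$ is the graph of a $C^1$ map $E^u\to E^s$ with small derivative. Thus $\pi^u$ provides global bi-Lipschitz coordinates $(s,y)$ on it.

\begin{theorem}\label{T:main}
There are $r\in\mathbb N$ and a $C^r$-neighborhood $\mathcal U$ of $A$ with the following property. For every $f\in\mathcal U$ and every unstable leaf $W$ of $f$, the conclusions of Theorem \ref{T:abstract} and Corollary \ref{C:abstract} hold for $L_W$ in the coordinates $(s,y)$, with constants independent of $W$ and with
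\[\beta=2+\frac{P(\log J)-2h}{\log\lambda}.\]
We have $\beta>2$ unless $\mu$ has maximal entropy, in particular on an open and dense subset of $\mathcal U$.
\end{theorem}

Let $\eta$, the conjugacy $H$ and the function $\phi$ be as in Proposition \ref{P:Wiener}. Thus $f\circ H=H\circ A$, the function $\phi$ is cohomologous to $h-\log J\circ H$, and its Wiener norm $\|\phi\|_\eta$ is as small as we please. For $x\in\T^d$ and $z\in E^u$ put
\[w_x(z):=\exp\sum_{j\geq1}\big[\phi(A^{-j}(x+z))-\phi(A^{-j}x)\big].\]
Then $|\log w_x(z)-\log w_x(z')|\leq C|z-z'|^\eta$, and
\begin{equation}\label{E:cocycle}
w_x(z+z')=w_x(z)\,w_{x+z}(z'),\qquad w_{Ax}(Az)=w_x(z)\,e^{\phi(x+z)-\phi(x)}.
\end{equation}
By (\ref{E:rho}) we have $\varrho(Hx,H(x+z))\asymp w_x(z)$. Moreover $H-\id$ is bounded. So in the coordinates $(s,y)$, centered at $Hx$, the leaf through $Hx$ fits the setting of Section \ref{S:abstract} with $w=w_x$. We have to verify Assumptions \ref{A:1} and \ref{A:2}.

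For $m\in\Z^d$ let $e_m(x)=e^{2\pi im\cdot x}$, $m_1=m\cdot e$ and $\ell(m)=1+\log(1+|m|)$. Composition with $A$ replaces $m$ by $A^Tm$ and $m_1$ by $\lambda_1m_1$. A multiple of $e$ has algebraic integer entries in $\mathbb Q(\lambda_1)$, and by irreducibility its Galois conjugates form a basis of $\mathbb C^d$. Taking field norms gives the classical bound, cf. \cite{Katz},
\begin{equation}\label{E:dioph}
|m_1|\geq c|m|^{1-d},\quad m\neq0.
\end{equation}
Put $b=\eta/2$. For $j\geq0$ let $\mathcal B^\pm_j$ be the Banach space of distributions $G$ on $\T^d$ with
\[\|G\|_{\pm,j}:=\sum_m|\hat G(m)|\,(1+|m_1|)^{\pm b}\,\ell(m)^j<\infty.\]
Since $\ell$ is submultiplicative, $\|FG\|_{\pm,j}\leq\|F\|_{+,j}\|G\|_{\pm,j}$. Composition with $A$ is bounded on these spaces, and $\|\phi\|_{+,3}\leq C\|\phi\|_\eta$.

The main step is the solution of the following renormalization equation.

\begin{lemma}\label{L:kappa}
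If $\phi$ is real and $\|\phi\|_{+,3}$ is small, there are $p\in\R$ and a real $\kappa\in\mathcal B^-_2$ such that
\begin{equation}\label{E:kappa}
\kappa=e^{\phi-p}\,(\kappa\circ A),\qquad|p|+\|\kappa-1\|_{-,2}\leq C\|\phi\|_{+,3}.
\end{equation}
\end{lemma}

\begin{proof}
For $G\in\mathcal B^-_3$ consider the series $\sum_{n\geq0}(G-\hat G(0))\circ A^n$. Split it as $U+g$, where $U$ carries the frequencies with $|m_1|<1$ and $g$ those with $|m_1|\geq1$. We claim that
\begin{equation}\label{E:linear}
\|U\|_{+,2}+\|U\circ A-U\|_{+,3}+\|g\|_{-,3}\leq C\|G\|_{-,3}.
\end{equation}
It suffices to take $G=e_m$ with $m\neq0$. Let $n_0\geq0$ be the least integer with $\lambda^{n_0}|m_1|\geq1$. By (\ref{E:dioph}), $n_0\leq C\ell(m)$. Also $\ell((A^T)^nm)\leq\ell(m)+Cn$. If $n_0=0$ then $U=0$. Otherwise $|m_1|<1$, the function $U$ has $n_0$ terms of norm $\|\cdot\|_{+,2}$ at most $C\ell(m)^2$, and
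\[U\circ A-U=e_m\circ A^{n_0}-e_m\]
has norm $\|\cdot\|_{+,3}$ at most $C\ell(m)^3$. In both cases
\[\|g\|_{-,3}\leq\sum_{i\geq0}\frac{(\ell(m)+C(n_0+i))^3}{(1+\lambda^{n_0+i}|m_1|)^b}\leq\frac{C\ell(m)^3}{(1+|m_1|)^b}\sum_{i\geq0}\frac{(1+i)^3}{\lambda^{bi}}.\]
This proves (\ref{E:linear}).

Put $p=\hat G(0)$ and $F=\phi-p+U\circ A-U\in\mathcal B^+_3$, and define
\[\mathcal N(G):=\phi+(e^F-1-F)+(e^F-1)\,(g\circ A).\]
The last two terms are at least quadratic in $(F,g)$. By (\ref{E:linear}), if $\|\phi\|_{+,3}$ is small, $\mathcal N$ is a contraction of the set of real $G$ with $\|G\|_{-,3}\leq2\|\phi\|_{+,3}$. Let $G$ be its fixed point. By construction $(U+g)-(U+g)\circ A=G-p$, so
\[g-g\circ A=F+G-\phi=(e^F-1)(1+g\circ A).\]
That is, $1+g=e^F(1+g\circ A)$. Hence $\kappa=e^U(1+g)$ satisfies (\ref{E:kappa}).
\end{proof}

The distribution $\kappa$ can be integrated along lines parallel to $e$. If $I$ is an interval of bounded length and $\psi$ is $b$-H\"older on $I$, then $|\int_I\psi(t)e^{2\pi i\omega t}dt|\leq C\|\psi\|_{C^b}(1+|\omega|)^{-b}$. Termwise integration therefore defines $\int_I\psi(t)G(x+te)\,dt$ for $G\in\mathcal B^-_0$, and
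\begin{equation}\label{E:pairing}
\Big|\int_I\psi(t)G(x+te)\,dt\Big|\leq C\|\psi\|_{C^b}\|G\|_{-,0}.
\end{equation}
By density of trigonometric polynomials this integral is additive in $I$, obeys the rule for affine substitutions, and allows factors from $\mathcal B^+_0$ to be moved from $G$ to $\psi$.

We can now prove Theorem \ref{T:main}.

\begin{proof}
Let $\lambda'>\lambda$ be the least modulus of an eigenvalue of $A$ on $E'$. Fix $1<\gamma'<\gamma<\gamma_0:=\log\lambda'/\log\lambda$. With $\kappa$ and $p$ from Lemma \ref{L:kappa}, put
\[K_x(I):=\int_Iw_x(te)\,\kappa(x+te)\,dt.\]
For the leaf through $Hx$ define
\[\kappa_y(I):=\int_Iw_x(te+y)\,\kappa(x+te+y)\,dt=w_x(z)\,K_{x+z}(I-s),\quad z=se+y,\ s\in I.\]
If $\|\phi\|_\eta$ is small, then (\ref{E:kappa}) and (\ref{E:pairing}) show that $K_x(I)\asymp1$ for all $x$ and all $I\subset[-\lambda-2,\lambda+2]$ with $|I|\geq1$. Cutting a general interval into pieces of length between $1$ and $2$, we obtain
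\[\kappa_y(I)\asymp w_y(I),\quad|I|\geq1.\]

Next, (\ref{E:cocycle}) and (\ref{E:kappa}) give the exact scaling law
\[K_{Ax}(\lambda_1I)=\lambda\,e^{p-\phi(x)}K_x(I).\]
Let $\lambda^n\leq|I|<\lambda^{n+1}$, $s\in I$, $z=se+y$, $x'=A^{-n}(x+z)$ and $I'=\lambda_1^{-n}(I-s)$. Iteration yields
\begin{equation}\label{E:scaling}
\kappa_y(I)=w_x(z)\,\lambda^n\exp\Big(np-\sum_{j=1}^n\phi(A^{-j}(x+z))\Big)K_{x'}(I'),\qquad K_{x'}(I')\asymp1.
\end{equation}
For small $\|\phi\|_\eta$ this implies Assumption \ref{A:2} (i) for $v=w$.

For Assumption \ref{A:2} (ii) let $|y'-y|\leq|I|^\gamma$ and $u=A^{-n}(y'-y)$. As $A$ is diagonalizable over $\mathbb C$, we have $|u|\leq C|I|^{\gamma-\gamma_0}$. From (\ref{E:scaling}) and (\ref{E:cocycle}),
\[\frac{\kappa_{y'}(I)}{\kappa_y(I)}=\frac{w_{x'}(u)K_{x'+u}(I')}{K_{x'}(I')}=\frac1{K_{x'}(I')}\int_{I'}w_{x'}(te+u)\,\kappa(x'+u+te)\,dt.\]
The function $t\mapsto w_{x'}(te+u)-w_{x'}(te)$ has $C^b$-norm at most $C|u|^{\eta-b}$ on $I'$. Separating the frequencies with $|m|\leq|u|^{-1/2}$ from the others, we also find
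\[\|\kappa(\cdot+u)-\kappa\|_{-,0}\leq\sum_m\frac{|\hat\kappa(m)|\min\{2,2\pi|m||u|\}}{(1+|m_1|)^b}\leq\frac{C\|\kappa\|_{-,2}}{\log^2(2+1/|u|)}.\]
By (\ref{E:pairing}) the ratio, which is $\asymp1$, differs from $1$ by at most $C/\log^2(2+|I|)$. The same estimates give continuity in $y$. Thus Assumption \ref{A:2} holds for $v=w$. Since $1/w_x$ is the weight belonging to $-\phi$, it holds for $v=1/w$ as well.

Write $p_\pm$ for the constants that Lemma \ref{L:kappa} assigns to $\pm\phi$. When the two versions of (\ref{E:scaling}) are multiplied, all terms depending on $z$ cancel:
\[w_y(I)\,(1/w)_y(I)\asymp\lambda^{2n}e^{n(p_++p_-)}.\]
It remains to identify $p_\pm$. With $z=0$ and $I=[0,\lambda^n]$, (\ref{E:scaling}) and the definition of $w_x$ give
\[\lambda^{-n}\int_0^{\lambda^n}\exp\Big(\pm\sum_{j=1}^n\phi(A^{-j}(x+te))\Big)dt\asymp e^{np_\pm}.\]
Integrating over $x$, we get $\int_{\T^d}\exp(\pm\sum_{j<n}\phi\circ A^j)\,dx\asymp e^{np_\pm}$. Lebesgue measure is the measure of maximal entropy of $A$, so (\ref{E:Gibbs}) shows that $p_\pm=P_A(\pm\phi)-h$. Hence $p_+=0$ and $p_-=\Delta(f)$, and Assumption \ref{A:1} holds with the stated $\beta$.

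Finally, $\beta=2$ forces $\log J=h$ at the fixed point $H(0)$, by Lemma \ref{L:Delta}. This fails on an open and dense set of maps.
\end{proof}

\begin{examples}\mbox{}
\begin{enumerate}
\item[(i)] The matrix
\[A=\begin{pmatrix}2&1&0\\1&2&1\\0&1&1\end{pmatrix}\]
has the irreducible characteristic polynomial $x^3-5x^2+6x-1$, with roots near $0.198$, $1.555$ and $3.247$. Theorem \ref{T:main} applies with $k=2$.
\item[(ii)] Admissible matrices exist for all $d>k\geq2$. By Dirichlet's theorem, a totally real field of degree $d$ has a unit whose conjugates have distinct moduli, none equal to $1$ and exactly $k$ larger than $1$. Take its companion matrix.
\end{enumerate}
\end{examples}

\begin{remark}
Irreducibility cannot be dropped. For a product of two Anosov diffeomorphisms of $\T^2$ the heat kernel is a product, and by Theorem \ref{T:one} both directions are typically subdiffusive. In the irreducible case a long segment in the weak direction crosses the obstacles to motion in the strong directions at all possible offsets and averages them out. Lemma \ref{L:kappa} makes this precise.
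\end{remark}

\section{Rigidity of Gaussian estimates}\label{S:rigid}

Now let $f$ be any $C^{1+\alpha}$ Anosov diffeomorphism of $\T^d$. By the Franks--Manning theorem, \cite[Section 18.6]{KH}, we have $f\circ H=H\circ A$ for a hyperbolic automorphism $A$ and a bi-H\"older homeomorphism $H$ homotopic to the identity. We use the same letters for lifts to $\R^d$, so $H-\id$ is periodic. The measure $\nu:=(H^{-1})_*\mu$ is the equilibrium state of $-\log J\circ H$ for $A$. It is mixing, and it is Lebesgue measure exactly when $\mu$ has maximal entropy.

The map $H$ sends translates of $E^u$ onto lifted unstable leaves. It is uniformly continuous in both directions for the leaf metrics, hence a quasi-isometry. It follows that $\pi^u$ is a quasi-isometry from each lifted leaf to $E^u$, with uniform constants.

Let $X_t$ be the lifted leafwise diffusion and $Z_t:=\pi^u(X_t-X_0)$. We write $\E_\mu$ for the expectation when the starting point is distributed according to $\mu$. We say that \emph{Gaussian estimates hold} if, for all $x$, all $x'\in W=W^u(x)$ and all $t>0$,
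\[\frac{c\,e^{-Cd_W(x,x')^2/t}}{\mu_x(B_W(x,\sqrt t))}\leq p_t(x,x')\leq\frac{C\,e^{-cd_W(x,x')^2/t}}{\mu_x(B_W(x,\sqrt t))}.\]

\begin{theorem}\label{T:rigid}
For a $C^{1+\alpha}$ Anosov diffeomorphism of a torus the following are equivalent.
\begin{enumerate}
\item[(i)] The SRB measure is the measure of maximal entropy.
\item[(ii)] Gaussian estimates hold.
\item[(iii)] $\limsup_{t\to\infty}t^{-1}\E_\mu[\xi(Z_t)^2]>0$ for every nonzero linear functional $\xi$ on $E^u$.
\end{enumerate}
If these fail and $A$ is diagonalizable over $\mathbb C$, then there are $\xi\neq0$ and $\varepsilon>0$ with
\begin{equation}\label{E:power}
\E_\mu[\xi(Z_t)^2]\leq Ct^{1-\varepsilon},\quad t\geq1.
\end{equation}
If they fail and $A$ is irreducible, (\ref{E:power}) holds for all components of $Z_t$ along the unstable eigenspaces of least modulus.
\end{theorem}

We need two lemmas. Let $G:=\pi^u+\pi^sH^{-1}$. This map commutes with integer translations, and $G-H^{-1}$ is bounded with values in $E^u$. Since $\pi^sH^{-1}$ is constant on lifted leaves, $G$ is $C^1$ along leaves with bounded derivative, and $G(X_t)-G(X_0)=Z_t$.

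\begin{lemma}\label{L:variance}
Let $U=\xi+\psi$ on $\R^d$, with $\xi$ linear and $\psi$ smooth and periodic. Then
\[\E_\mu[\xi(Z_t)^2]\leq Ct\int\big\|dU(Gx)|_{E^u}\big\|^2\mu(dx)+8\|\psi\|_\infty^2,\]
with $C$ independent of $U$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $q_0\xi$ has integer coefficients for some $q_0\in\mathbb N$. For $q\in\mathbb N$ the function $\varphi=\exp(2\pi i\,U\circ G/q)$ is defined on the torus $\R^d/qq_0\Z^d$. The map $f$ lifts to this cover, and its SRB measure there is the normalized lift of $\mu$. Proposition \ref{P:leafwise} on the cover and the spectral theorem give
\[\E_\mu|\varphi(X_t)-\varphi(X_0)|^2=2\langle\varphi-P_t\varphi,\varphi\rangle\leq2t\,\mathcal E(\varphi).\]
Multiply by $(q/2\pi)^2$ and let $q\to\infty$. This yields
\[\E_\mu|U(GX_t)-U(GX_0)|^2\leq2t\int\|\nabla(U\circ G)\|^2d\mu,\]
and the claim follows.
\end{proof}

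Suppose that $\nu$ is not Lebesgue measure. Let $S$ be the identity component of the group of translations that preserve $\nu$. It is a proper $A$-invariant subtorus. We keep the letters $A$ and $\nu$ for the induced objects on $\T'=\T^d/S$, and we regard functions on $\T'$ or its universal cover as functions on $\R^d$. Since $\nu$ is $S$-invariant, its image on $\T'$ is not invariant under any nontrivial one-parameter group of translations.

The unstable space $F\neq0$ of $A$ on $\T'$ is the image of $E^u$. Let $\lambda$ be the least modulus of an eigenvalue on $F$. Let $V\subset F$ be the real subspace whose complexification is spanned by the eigenvectors for eigenvalues of modulus $\lambda$. We choose an inner product for which $\lambda^{-1}A$ is an isometry of $V$.

\begin{lemma}\label{L:corrector}
For every linear functional $\zeta$ on the universal cover of $\T'$,
\[\inf_{\psi\in C^\infty(\T')}\int\big\|(\zeta+d\psi)|_V\big\|^2d\nu=0.\]
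\end{lemma}

\begin{proof}
Otherwise $\zeta|_V$ has a nonzero component orthogonal to all $d\psi|_V$ in $L^2(\nu)$. View this component as a $V$-valued field $Y$. Then $\int d\psi(Y)\,d\nu=0$ for all $\psi$. The mean $\bar Y=\int Yd\nu$ is nonzero, because $\zeta(\bar Y)=\|Y\|^2_{L^2(\nu)}$. Testing with $\psi\circ A^{-n}$ gives
\[\int d\psi(A^{-n}x)\big(\lambda^nA^{-n}Y(x)\big)\,\nu(dx)=0.\]
Along a subsequence $\lambda^nA^{-n}|_V$ converges to an isometry $O$. By mixing, $\int d\psi(O\bar Y)\,d\nu=0$ for all $\psi$. So $\nu$ is invariant under translations along $O\bar Y$, a contradiction.
\end{proof}

We turn to the proof of Theorem \ref{T:rigid}. The power law is obtained by repeating one corrector on well separated scales, in the spirit of the multiscale homogenization in \cite{BO}.

\begin{proof}
Assume (i). Then $\log J$ is cohomologous to a constant, so $\varrho\asymp1$ on entire leaves. The leaves are uniformly locally bi-Lipschitz to $\R^k$ and quasi-isometric to $\R^k$. For such spaces volume doubling and the Poincar\'e inequality are inherited from $\R^k$, \cite{CSC,BBK}. These two properties imply Gaussian estimates, \cite{Sturm3}.

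Assume (ii). Integrating the lower bound over $B_W(x,2\sqrt t)$ shows that $\mu_x$ is doubling. Let $\xi\neq0$ and $t\geq1$. As $\pi^u$ is a quasi-isometry, there is a leaf ball of radius $\sqrt t$, within distance $C\sqrt t$ of $x$, on which $\xi(\pi^u(\cdot-x))\geq\sqrt t$. It has probability at least $c$ at time $t$. This gives (iii).

Assume now that (i) fails; we show that (iii) fails. Let $c_n=\|A^{-n}|_F\|$ and let $B$ be a subsequential limit of $c_n^{-1}A^{-n}|_F$. Then $B\neq0$, and the Jordan form shows that $B(F)\subset V$. Choose $\zeta$ with $\zeta\circ B\neq0$, and let $\xi$ be the pullback of $\zeta\circ B$ to $E^u$. Given $\delta>0$, take $\psi$ for which the integral in Lemma \ref{L:corrector} is less than $\delta$, and put
\[U_n=c_n^{-1}(\zeta+\psi)\circ A^{-n}.\]
The distance between $A^{-n}Gx$ and $A^{-n}H^{-1}x$ tends to zero uniformly, and $\nu$ is $A$-invariant. Hence, along the subsequence,
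\[\limsup_n\int\big\|dU_n(Gx)|_{E^u}\big\|^2\mu(dx)\leq C\delta,\]
while the linear part $\xi_n$ of $U_n$ converges to $\xi$ on $E^u$. Apply Lemma \ref{L:variance} to $U_n$ and to the linear function $\xi-\xi_n$, for one large $n$. This gives $\limsup_t t^{-1}\E_\mu[\xi(Z_t)^2]\leq C\delta$. Since $\delta$ was arbitrary, (iii) fails.

Suppose in addition that $A$ is diagonalizable. Then $F=V\oplus V'$ with $V'$ invariant and $\|A^{-n}|_{V'}\|\leq C(\theta/\lambda)^n$ for some $\theta<1$. Let $\pi$ be the spectral projection onto $V$. Fix a Markov partition for $A$ on $\T^d$. By the Gibbs property there is $K\geq 1$ with
\[\nu(C_1\cap C_2)\leq K\nu(C_1)\nu(C_2)\]
for cylinders $C_1,C_2$ defined by disjoint intervals of coordinates. Lemma \ref{L:corrector}, applied to the components of $\pi$, gives a smooth $\psi:\T'\to V$ such that $g_0=\|(\id+d\psi)|_V\|^2$ has $\nu$-integral less than $1/(8K)$. By uniform continuity there are $\rho>0$, $l\in\mathbb N$ and a function $g$ of the coordinates in $[-l,l]$ such that
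\[\int g\,d\nu\leq\frac1{4K},\qquad g(x)\geq\sup_{|x'-x|<\rho}g_0(x')\quad\text{for $\nu$-a.e. $x$.}\]
For a large integer $N>2l$ define
\[\Theta_i(x)=x+A^{iN}\psi(A^{-iN}x),\qquad U=\pi\circ\Theta_n\circ\dots\circ\Theta_1.\]
Then $U-\pi$ is periodic and bounded by $C\lambda^{nN}$. Put $x_i=A^{-iN}\Theta_{i-1}\circ\dots\circ\Theta_1(Gx)$. This point lies within $C\lambda^{-N}$ of $A^{-iN}H^{-1}x$, hence within $\rho$ if $N$ is large.

With respect to $V\oplus V'$, the derivative of $\Theta_i$ at $A^{iN}x_i$ has the block form
\[\begin{pmatrix}\alpha_i&\alpha_i'\\0&\id\end{pmatrix},\qquad\|\alpha_i\|^2=g_0(x_i),\qquad\|\alpha_i'\|\leq C\theta^{iN}.\]
By the chain rule,
\[\big\|dU(Gx)|_{E^u}\big\|\leq C\sum_{j=0}^n\theta^{jN}\prod_{i=j+1}^ng(A^{-iN}H^{-1}x)^{1/2}.\]
By the choice of $K$ and $g$, the product has norm at most $2^{j-n}$ in $L^2(\mu)$. If also $\theta^N\leq1/4$, the whole expression has norm at most $C2^{-n}$. Lemma \ref{L:variance} now gives
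\[\E_\mu|\pi Z_t|^2\leq C\big(t\,4^{-n}+\lambda^{2nN}\big)\quad\text{for all $n$.}\]
Choosing $n$ with $(4\lambda^{2N})^n\asymp t$ proves (\ref{E:power}) for all components of $\pi Z_t$. If $A$ is irreducible, then it is diagonalizable and $S$ is trivial, which gives the last statement.
\end{proof}

\appendix

\section{A criterion for heat kernel estimates}\label{S:criterion}

Let $(X,d)$ be a connected unbounded metric space with relatively compact balls $Q(z,r)$. Let $\nu$ be a doubling Radon measure of full support, and consider a strongly local regular Dirichlet form on $L^2(X,\nu)$ with energy measure $\Gamma$. Let $\Psi$ and $V(z,t)$ be as in Section \ref{S:abstract}. The \emph{Poincar\'e inequality} asks that for all $u$ in the domain
\begin{equation}\label{E:PI}
\inf_{a\in\R}\int_{Q(z,r)}(u-a)^2d\nu\leq C\Psi(r)\int_{Q(z,3r)}d\Gamma(u).
\end{equation}
The \emph{cutoff Sobolev inequality} asks that for all $z$ and $R,r>0$ there be a cutoff function $\varphi$ for $Q(z,R)\subset Q(z,R+r)$ such that, with $U=Q(z,R+r)\setminus Q(z,R)$,
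\begin{equation}\label{E:CS}
\int_Uu^2\,d\Gamma(\varphi)\leq C\int_U\varphi^2\,d\Gamma(u)+\frac C{\Psi(r)}\int_Uu^2\,d\nu
\end{equation}
for all $u$ in the domain. The size of the first constant is immaterial, \cite[Lemma 5.1]{AB}.

The following combines \cite[Theorem 1.2]{GHL}, which builds on \cite{BBK,AB}, with \cite[Theorem 3.1]{BGK}. See also \cite[Section 2.2]{KM}.

\begin{theorem}\label{T:criterion}
If (\ref{E:PI}) and (\ref{E:CS}) hold, then the parabolic Harnack inequality with scale function $\Psi$ holds and there is a continuous heat kernel. There are $\delta\in(0,1)$ and $K>1$ such that
\begin{align}
p_t(z,z')&\leq\frac C{V(z,t)}\exp\Big(-c\,\frac{d(z,z')^2}t-c\Big(\frac{d(z,z')^\beta}t\Big)^{\frac1{\beta-1}}\Big),\label{E:UE}\\
p_t(z,z')&\geq\frac c{V(z,t)}\quad\text{if }d(z,z')\leq\delta\Psi^{-1}(t),\label{E:NLE}\\
p_t(z,z')&\leq Cp_{Kt}(z,z'')\quad\text{if }d(z',z'')\leq\delta\Psi^{-1}(t).\label{E:PHI}
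\end{align}
All constants depend only on those in the hypotheses.
\end{theorem}

\section{Structural stability in a Wiener algebra}\label{S:Wiener}

For $\eta\in[0,1)$ let $\mathcal A_\eta$ be the Banach algebra of functions on $\T^d$ with
\[\|u\|_\eta:=\sum_m|\hat u(m)|(1+|m|)^\eta<\infty.\]
We use the same notation for vector and matrix valued functions. For $\eta>0$ the elements of $\mathcal A_\eta$ are $\eta$-H\"older.

\begin{proposition}\label{P:Wiener}
Let $A$ be a hyperbolic automorphism of $\T^d$. There are $\eta\in(0,1)$ and $r\in\mathbb N$ with the following property. If $f$ is $C^r$-close to $A$ and $H$ is the conjugacy near the identity with $f\circ H=H\circ A$, then $h-\log J\circ H$ differs from a real function $\phi\in\mathcal A_\eta$ by a continuous coboundary. Moreover $\|\phi\|_\eta\to0$ as $f\to A$ in $C^r$.
\end{proposition}

We first show that smooth functions operate on $\mathcal A_\eta$. The argument is classical, cf. \cite{Kahane}.

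\begin{lemma}\label{L:operate}
Let $\eta\in(0,1)$. There is $r_0=r_0(d,\eta)$ such that $\|q\circ(\id+u)\|_\eta\leq C\|q\|_{C^{r_0}}$ for all $q\in C^{r_0}(\T^d)$ and all $u:\T^d\to\R^d$ with $\|u\|_\eta\leq1$.
\end{lemma}

\begin{proof}
After expanding $q$ in a Fourier series, it suffices to bound $\|e^{2\pi im\cdot u}\|_\eta$ by a fixed power of $1+|m|$. Let $R=(1+|m|)^{1/\eta}$ and write $u=u'+u''$, where $u'$ carries the frequencies of modulus at most $R$. Since $u'$ is real,
\[\|e^{2\pi im\cdot u'}\|_\eta\leq C\|e^{2\pi im\cdot u'}\|_{C^{d+2}}\leq C\big((1+|m|)R\big)^{d+2}.\]
The weight $(1+|m|)^\eta$ is subadditive, so $\|v^n\|_\eta\leq n\|v\|_\eta\|v\|_0^{n-1}$ and $\|e^v\|_\eta\leq(1+\|v\|_\eta)e^{\|v\|_0}$. As $\|m\cdot u''\|_0\leq|m|R^{-\eta}\leq1$, this gives $\|e^{2\pi im\cdot u''}\|_\eta\leq C(1+|m|)$.
\end{proof}

We prove Proposition \ref{P:Wiener}.

\begin{proof}
Let $A_u,A_s$ be the restrictions of $A$ to $E^u,E^s$. Choose a norm on the target space with $\|A_u^{-1}\|,\|A_s\|\leq\theta<1$. Composition with $A^{\pm1}$ has norm at most $K^\eta$ on $\mathcal A_\eta$, for some $K$ depending only on $A$. Fix $\eta>0$ with $\theta K^\eta<1$, and let $r=r_0+1$. By Neumann series on $E^u$ and $E^s$, the operator $Tu=u\circ A-Au$ is invertible on $\mathcal A_\eta$.

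Write $f=A+q$ and $H=\id+u$. The conjugacy equation reads $u=T^{-1}\big(q\circ(\id+u)\big)$. By Lemma \ref{L:operate}, applied to $q$ and $dq$, the right hand side is a contraction of the real unit ball of $\mathcal A_\eta$ when $\|q\|_{C^r}$ is small. Its fixed point is small. By uniqueness of small continuous solutions it gives the conjugacy $H$. Consequently $B:=df\circ H=A+dq\circ H$ is close to $A$ in $\mathcal A_\eta$.

Write $B$ in blocks with respect to $E^u\oplus E^s$. The unstable space of $f$ at $Hx$ is the graph of a linear map $\Gamma(x):E^u\to E^s$, and $\Gamma$ is the unique small continuous solution of
\[\Gamma=\big[(B_{su}+B_{ss}\Gamma)(B_{uu}+B_{us}\Gamma)^{-1}\big]\circ A^{-1}.\]
For $q=0$ the right hand side is linear in $\Gamma$, with norm at most $\theta^2K^\eta<1$ on $\mathcal A_\eta$. For small $q$ it is therefore a contraction of the unit ball, and $\|\Gamma\|_\eta\to0$ as $q\to0$. Put
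\[\phi:=-\log\det\big(A_u^{-1}(B_{uu}+B_{us}\Gamma)\big).\]
The power series of the logarithm shows that $\|\phi\|_\eta\to0$. Finally, $h=\log|\det A_u|$, and $\log J\circ H$ differs from $\log|\det(B_{uu}+B_{us}\Gamma)|$ by the coboundary of the logarithmic volume distortion of $\pi^u$ on the graph of $\Gamma$.
\end{proof}

\end{document}
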